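\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ed}{\mathrm{e}}
\newcommand{\Const}{\mathrm{C}}
\newcommand{\Proba}{\mathsf P}
\newcommand{\Mean}{\mathsf E}
\newcommand{\imag}{\mathrm i}
\newcommand{\randomt}{{\mathsf t}}
\newcommand{\randomn}{{\mathsf n}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Short Proof of the Slow Decay of the Wave Packet Maximum in Disordered Anharmonic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of De Roeck, Giacomin, Hannani and Huveneers: in disordered Klein-Gordon and Schr\"odinger chains with quartic coupling, the largest local energy of a wave packet eventually stays above $\ed^{-2(\ln t)^{3/4}}$.
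A single recursive inequality between real numbers takes the place of the explicit perturbative expansion in the original proof.
The argument is self-contained and yields the stronger lower bound $\ed^{-8\sqrt{\ln t}}$.
\end{abstract}

\section{Introduction}

Disorder keeps a wave packet localized in a harmonic chain \cite{anderson}, and it is a long-standing question how fast anharmonic interactions can make it spread.
Simulations display power laws in time \cite{pikovsky,flach}, whereas theoretical arguments point to a slower asymptotic regime \cite{basko,fishman}.
Most rigorous results concern special initial data \cite{fsw}, long but finite times \cite{bfg,wang_zhang,csz}, or a nonlinearity that decays in space \cite{bourgain_wang}.

De Roeck, Giacomin, Hannani and Huveneers \cite{dghh} obtained a result free of these restrictions, for chains with random onsite frequencies and quartic coupling.
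They proved that the maximum $M(t)$ of the local energy is at least $\ed^{-2(\ln t)^{3/4}}$ beyond a random time with finite moments of all orders.
The purpose of this paper is to simplify their proof, which is the only one we know of.

We keep the physical picture of \cite{dghh}.
Before $M$ reaches a very small value, there is a last time at which it equals a somewhat larger threshold.
A light-cone bound locates the peak at that time, and the peak is then trapped between two nearby non-resonant points, which let almost no energy through.
Non-resonant barriers were used earlier in \cite{bourgain_wang,wang_zhang,csz}.
The two main steps of the proof are carried out differently here.

The first is the bound on the energy crossing a non-resonant point.
In \cite{dghh}, following \cite{huveneers,dhp}, the current is split into a time derivative and a remainder.
Both parts are constructed to all orders as sums over contractions of iterated Poisson brackets, a symmetry is propagated through the construction to exclude vanishing denominators, and the terms are counted.
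We construct no such decomposition.
We consider instead the largest value of $|\int \im m\,\dd\tau|$ among the local monomials $m$ of a given degree, and one integration by parts bounds it in terms of the same quantity two degrees higher, see \eqref{eq: recursion}.
The monomials with a vanishing denominator are real, so they do not contribute.

The second is the probabilistic estimate.
In \cite{dghh}, the length of the resonant interval around the peak is compared with the logarithm of a random time, which requires a preliminary lower bound on that time and a decomposition over its values.
We use an event that involves only the disorder and is estimated by a union bound.
One integer $n$ fixes all the scales.

The tools themselves are classical.
Repeated integration by parts in time is a well-known substitute for normal forms, see e.g.\@ \cite{bit}.
Our use of imaginary parts expresses time-reversal invariance, which is the symmetry exploited in \cite{dghh,huveneers} and is familiar from the direct construction of formal first integrals, see \cite{giorgilli} and references therein.
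Polynomials are measured by the sum of the moduli of their coefficients, much as in \cite{csz}.
Finally, our bound corresponds to a time $\exp(c\ln^2(1/\epsilon))$ for $M$ to decay to $\epsilon$; up to a factor $\ln\ln(1/\epsilon)$ in the exponent, this scale appears in the finite-time results of \cite{bfg,csz} at small coupling $\epsilon$.

\section{Model and Result}

For $(q,p)\in\ell^2(\Z,\R^2)$ and $g\ge0$, consider the Klein-Gordon Hamiltonian
\[
    H \; = \; \sum_{x\in\Z}H_x,
    \qquad
    H_x \; = \; \frac{p_x^2}{2}+\frac{\omega_x^2q_x^2}{2}+\frac g4(q_x-q_{x+1})^4 .
\]
The frequencies $\omega_x$ are i.i.d., with a bounded density supported in an interval $[\omega_-,\omega_+]\subset(0,\infty)$.
This covers the setting of \cite{dghh}, where $\omega_x^2$ has a smooth density supported on $[\omega_-^2,\omega_+^2]$.
The equations of motion
\begin{equation}\label{eq: motion}
    \dot q_x \; = \; p_x,
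    \qquad
    \dot p_x \; = \; -\omega_x^2q_x-g(q_x-q_{x-1})^3-g(q_x-q_{x+1})^3
\end{equation}
conserve $H$ and therefore have global solutions in $\ell^2(\Z,\R^2)$. We set
\[
    M(t) \; = \; \max_{x\in\Z}H_x(t).
\]
Fix a finite interval $I_0\subset\Z$ and a number $E_0>0$.
The initial condition is assumed to be supported in $I_0$ and to satisfy $M(0)=E_0$.

\begin{theorem}\label{th: main}
    There is a random time $\randomt^*\ge1$, all of whose moments are finite, such that
    \begin{equation}\label{eq: main}
        M(t) \; \ge \; \ed^{-8\sqrt{\ln t}} \; \ge \; \ed^{-2(\ln t)^{3/4}}
        \qquad\text{for all } t\ge\randomt^*.
    \end{equation}
\end{theorem}

\begin{remark}
    The weaker of these two lower bounds is Theorem~1 of \cite{dghh}.
    Our time $\randomt^*$ is the same for all initial conditions with given $I_0$ and $E_0$, and these conditions may depend on the disorder.
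\end{remark}

\begin{remark}\label{rem: dnls}
    As in \cite{dghh}, the theorem also applies to the discrete nonlinear Schr\"odinger (DNLS) chain on $\ell^2(\Z,\C)$, defined by
    \begin{equation}\label{eq: dnls}
        H_x \; = \; \omega_x|\psi_x|^2+\frac g4|\psi_x-\psi_{x+1}|^4,
        \qquad
        \imag\dot\psi_x \; = \; \frac{\partial H}{\partial\overline\psi_x}.
    \end{equation}
    This is proved in Section~\ref{sec: dnls}.
\end{remark}

Below, a \emph{constant} is a positive number determined by $g$, $I_0$, $E_0$ and the law of $\omega_0$.
The constant $\Const$ may change from line to line, and ``$n$ large'' means that the integer $n$ exceeds a suitable constant.

\section{A Priori Bound}

From \eqref{eq: motion} we get the local conservation law
\begin{equation}\label{eq: continuity}
    \dot H_x \; = \; j_x-j_{x+1},
    \qquad
    j_x \; = \; g\,p_x(q_{x-1}-q_x)^3 .
\end{equation}
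Since $|j_x|\le\Const(H_{x-1}+H_x)^2$ and $H\le(|I_0|+1)E_0$, we have $\sum_x|j_x|\le\Const$ at all times.
In particular the functions $t\mapsto H_x(t)$ are uniformly Lipschitz, so $M$ is continuous.
We also obtain the following version of the light-cone bound of \cite{dghh}.

\begin{lemma}\label{lem: light cone}
    For all $x\in\Z$ and $t\ge0$, we have $|x|\,H_x(t)\le\Const(1+t)$.
\end{lemma}

\begin{proof}
    Let $w_y=\min(|y|,|x|)$ and $W=\sum_yw_yH_y$.
    As $W$ differs from the conserved quantity $|x|H$ by a finite sum, \eqref{eq: continuity} gives $\dot W=\sum_y(w_y-w_{y-1})j_y\le\Const$.
    Moreover $W(0)\le\sum_y|y|H_y(0)\le\Const$.
    Hence $|x|H_x(t)\le W(t)\le\Const(1+t)$.
\end{proof}

\section{Energy Flow through a Non-Resonant Point}

\subsection{Complex Variables}

Let $\psi_x=(\omega_xq_x+\imag p_x)/\sqrt2$. Then
\begin{equation}\label{eq: structure}
    |\psi_x|^2 \; \le \; H_x,
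    \qquad
    \imag\dot\psi_x \; = \; \omega_x\psi_x+P_x,
    \qquad
    j_x \; = \; \im Q_x,
\end{equation}
where
\[
    P_x \; = \; \frac g{\sqrt2}\sum_{y=x\pm1}(q_x-q_y)^3,
    \qquad
    Q_x \; = \; \sqrt2\,g\,\psi_x(q_{x-1}-q_x)^3 .
\]
Substituting $q_y=(\psi_y+\overline\psi_y)/(\sqrt2\,\omega_y)$, we see that $P_x$ and $Q_x$ are homogeneous polynomials, of degrees $3$ and $4$, in the variables $\psi_y,\overline\psi_y$ with $|y-x|\le1$.
Each has \emph{real} coefficients, whose absolute values add up to at most a constant $K$.
Nothing else about $P_x$ and $Q_x$ will be used.

\subsection{A Recursive Inequality}

We call a point $x\in\Z$ \emph{$n$-non-resonant} if
\begin{equation}\label{eq: non resonance}
    \Big|\sum_{y:\,|y-x|<n}r_y\omega_y\Big| \; \ge \; \ed^{-4n}
    \quad\text{for all $r\in\Z^{2n-1}$ with}\quad
    0<\sum_y|r_y|\le2n,
\end{equation}
and \emph{$n$-resonant} otherwise.

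\begin{proposition}\label{pro: flow}
    Let $n$ be large, let $x$ be $n$-non-resonant, and let $0\le s\le t\le\ed^{n^2}$.
    If $M\le\ed^{-6n}$ throughout $[s,t]$, then
    \[
        \Big|\int_s^tj_x\,\dd\tau\Big| \; \le \; \ed^{-7n}.
    \]
\end{proposition}

\begin{proof}
    Write $\epsilon=\ed^{-6n}$.
    For $k\ge2$, let $\mathcal M_k$ be the finite set of products of $2k$ factors taken, with repetitions allowed, among the variables $\psi_y,\overline\psi_y$ with $|y-x|<k$.
    Define
    \[
        A_k \; = \; \epsilon^{-k}\max_{m\in\mathcal M_k}\Big|\int_s^t\im m\,\dd\tau\Big| .
    \]
    Every $m\in\mathcal M_k$ satisfies $|m|\le\epsilon^k$ on $[s,t]$, so $A_k\le\ed^{n^2}$.
    We claim that
    \begin{equation}\label{eq: recursion}
        A_k \; \le \; 2\ed^{4n}+\ed^{-n}A_{k+1}
        \qquad\text{for } 2\le k\le n .
    \end{equation}

    Take $m\in\mathcal M_k$, and let $r_y$ be the number of factors $\psi_y$ in $m$ minus the number of factors $\overline\psi_y$.
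    If $r=0$, then $m$ is a product of terms $|\psi_y|^2$, and $\im m=0$.
    If $r\ne0$, then $\Delta=\sum_yr_y\omega_y$ satisfies $|\Delta|\ge\ed^{-4n}$ by \eqref{eq: non resonance}.
    Differentiating the $2k$ factors of $m$ by means of \eqref{eq: structure} and its complex conjugate, we find
    \[
        \imag\dot m \; = \; \Delta\,m+\sum_{m'\in\mathcal M_{k+1}}c_{m'}\,m',
        \qquad
        c_{m'}\in\R,
        \quad
        \sum_{m'}|c_{m'}|\le2kK .
    \]
    Indeed, the sum collects the $2k$ terms in which one factor $\psi_y$ or $\overline\psi_y$ is replaced by $P_y$ or $-\overline{P_y}$ respectively.
    We take imaginary parts and integrate:
    \[
        \Delta\int_s^t\im m\,\dd\tau
        \; = \;
        \re m(t)-\re m(s)-\sum_{m'}c_{m'}\int_s^t\im m'\,\dd\tau .
    \]
    Therefore $A_k\le\ed^{4n}(2+2nK\epsilon A_{k+1})$, which gives \eqref{eq: recursion} as soon as $2nK\le\ed^n$.

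    Using \eqref{eq: recursion} for $k=2,\dots,n$, we obtain
    \[
        A_2 \; \le \; \frac{2\ed^{4n}}{1-\ed^{-n}}+\ed^{-n(n-1)}\ed^{n^2} \; \le \; 5\ed^{4n}.
    \]
    Since $j_x=\im Q_x$ and $Q_x$ is a real linear combination of elements of $\mathcal M_2$, it follows that
    $|\int_s^tj_x\,\dd\tau|\le K\epsilon^2A_2\le5K\ed^{-8n}\le\ed^{-7n}$ for $n$ large.
\end{proof}

\section{Probabilistic Bound}

Let $\mathcal G_n$ be the event that, for every $x\in\Z$ with $|x|\le\ed^{2n^2}$, there are $n$-non-resonant points $a$ and $b$ such that
\[
    x-2n^4 \; \le \; a \; < \; x \; < \; b \; \le \; x+2n^4 .
\]

\begin{lemma}\label{lem: probability}
    For $n$ large, $\Proba(\mathcal G_n^c)\le\ed^{-n^3}$.
\end{lemma}

\begin{proof}
    For a given $r\ne0$, the inequality in \eqref{eq: non resonance} fails with probability at most $\Const\ed^{-4n}$: pick $y$ with $|r_y|\ge1$, condition on all the other frequencies, and use that $\omega_y$ has a bounded density.
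    The number of vectors $r$ in \eqref{eq: non resonance} is at most
    \[
        \sum_{r\in\Z^{2n-1}}2^{2n-\sum_y|r_y|} \; = \; 2^{2n}3^{2n-1} \; \le \; 36^n .
    \]
    Since $36<\ed^4$, a given point is $n$-resonant with probability at most $\ed^{-2}$ for $n$ large.

    The conditions \eqref{eq: non resonance} at the points $x+2nl$, $1\le l\le n^3$, involve disjoint sets of frequencies.
    These points are thus all $n$-resonant with probability at most $\ed^{-2n^3}$, and likewise for the points $x-2nl$.
    Summing over $x$, we get $\Proba(\mathcal G_n^c)\le2(2\ed^{2n^2}+1)\ed^{-2n^3}\le\ed^{-n^3}$.
\end{proof}

\section{Concluding the Proof}

\subsection{Trapping the Peak}

\begin{lemma}\label{lem: trapping}
    Let $n$ be large. On $\mathcal G_n$, we have $M(t)>\ed^{-7n}$ for all $0\le t\le\ed^{n^2}$.
\end{lemma}

\begin{proof}
    Suppose that $M(t)\le\ed^{-7n}$ for some $t\le\ed^{n^2}$.
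    Since $M$ is continuous and $M(0)>\ed^{-6n}$ for $n$ large, there is a last time $s<t$ with $M(s)=\ed^{-6n}$, and $M\le\ed^{-6n}$ on $[s,t]$.
    Choose $x$ with $H_x(s)=\ed^{-6n}$.
    By Lemma~\ref{lem: light cone}, $|x|\le\Const\ed^{6n}(1+\ed^{n^2})\le\ed^{2n^2}$.
    The event $\mathcal G_n$ thus provides $n$-non-resonant points $a<x<b$ with $b-a\le4n^4$.
    By \eqref{eq: continuity} and Proposition~\ref{pro: flow},
    \[
        \ed^{-6n}
        \; \le \; \sum_{a\le y<b}H_y(s)
        \; = \; \sum_{a\le y<b}H_y(t)-\int_s^t(j_a-j_b)\,\dd\tau
        \; \le \; (4n^4+2)\,\ed^{-7n},
    \]
    which is false for $n$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{th: main}}

Fix a constant integer $n_0\ge16$ such that Lemmas~\ref{lem: probability} and~\ref{lem: trapping} apply to all $n\ge n_0$.
Let $\randomn\ge n_0$ be the smallest integer such that $\mathcal G_n$ occurs for all $n\ge\randomn$, with $\randomn=\infty$ if there is none, and set $\randomt^*=\ed^{\randomn^2}$.
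By Lemma~\ref{lem: probability}, $\Proba(\randomn>n)\le\sum_{k\ge n}\ed^{-k^3}\le2\ed^{-n^3}$ for $n\ge n_0$.
Hence $\randomn$ is almost surely finite and, for every $\alpha>0$,
\[
    \Mean\big((\randomt^*)^\alpha\big)
    \; \le \; \ed^{\alpha n_0^2}+2\sum_{n\ge n_0}\ed^{\alpha(n+1)^2-n^3}
    \; < \; \infty .
\]
Given $t\ge\randomt^*$, take $n=\lceil\sqrt{\ln t}\,\rceil$.
Then $n\ge\randomn$ and $t\le\ed^{n^2}$, so Lemma~\ref{lem: trapping} gives
\begin{equation}\label{eq: final}
    M(t) \; > \; \ed^{-7n} \; \ge \; \ed^{-7\sqrt{\ln t}-7}.
\end{equation}
Since $\sqrt{\ln t}\ge n_0\ge16$, we have $7\sqrt{\ln t}+7\le8\sqrt{\ln t}\le2(\ln t)^{3/4}$, and \eqref{eq: main} follows.
\qed

\subsection{The DNLS Chain}\label{sec: dnls}

To prove Remark~\ref{rem: dnls}, we follow the density $N_x=|\psi_x|^2$ of the conserved norm, whose current is quartic.
For the dynamics \eqref{eq: dnls},
\[
    \imag\dot\psi_x \; = \; \omega_x\psi_x+P_x,
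    \qquad
    \dot N_x \; = \; 2\im(\overline\psi_xP_x) \; = \; j_x-j_{x+1},
    \qquad
    j_x \; = \; \im Q_x,
\]
where now
\[
    P_x \; = \; \frac g2\sum_{y=x\pm1}|\psi_x-\psi_y|^2(\psi_x-\psi_y),
    \qquad
    Q_x \; = \; g\,|\psi_x-\psi_{x-1}|^2\,\overline\psi_{x-1}\psi_x .
\]
These polynomials have the properties stated after \eqref{eq: structure}, and $|j_x|\le\Const(N_{x-1}+N_x)^2$.
Furthermore, $\widetilde M=\max_xN_x$ satisfies
\[
    \omega_-\widetilde M \; \le \; M \; \le \; \omega_+\widetilde M+4g\widetilde M^2,
\]
so that $\widetilde M(0)$ is bounded above and below by constants, and $\sum_xN_x\le\Const$.
The proof of \eqref{eq: final} therefore applies with $N_x$ and $\widetilde M$ in place of $H_x$ and $M$.
It yields $M(t)\ge\omega_-\ed^{-7\sqrt{\ln t}-7}$ for $t\ge\randomt^*$, which implies \eqref{eq: main} if we also require $n_0\ge7-\ln\omega_-$.

\begin{thebibliography}{99}

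\bibitem{anderson}
P.~W. Anderson.
Absence of diffusion in certain random lattices.
\emph{Phys. Rev.} 109:1492--1505, 1958.

\bibitem{bit}
A.~V. Babin, A.~A. Ilyin, and E.~S. Titi.
On the regularization mechanism for the periodic Korteweg--de Vries equation.
\emph{Comm. Pure Appl. Math.} 64:591--648, 2011.

\bibitem{basko}
D.~M. Basko.
Weak chaos in the disordered nonlinear Schr\"odinger chain: destruction of Anderson localization by Arnold diffusion.
\emph{Ann. Physics} 326:1577--1655, 2011.

\bibitem{bfg}
G.~Benettin, J.~Fr\"ohlich, and A.~Giorgilli.
A Nekhoroshev-type theorem for Hamiltonian systems with infinitely many degrees of freedom.
\emph{Comm. Math. Phys.} 119:95--108, 1988.

\bibitem{bourgain_wang}
J.~Bourgain and W.-M. Wang.
Diffusion bound for a nonlinear Schr\"odinger equation.
In \emph{Mathematical Aspects of Nonlinear Dispersive Equations}, Ann. of Math. Stud. 163, Princeton University Press, 2007.

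\bibitem{csz}
H.~Cong, Y.~Shi, and Z.~Zhang.
Long-time Anderson localization for the nonlinear Schr\"odinger equation revisited.
\emph{J. Stat. Phys.} 182, 2021. arXiv:2006.04332.

\bibitem{dghh}
W.~De~Roeck, L.~Giacomin, A.~Hannani, and F.~Huveneers.
Sub-power law decay of the wave packet maximum in disordered anharmonic chains.
arXiv:2502.02344, 2025.

\bibitem{dhp}
W.~De~Roeck, F.~Huveneers, and O.~A. Pro\'sniak.
Long persistence of localization in a disordered anharmonic chain beyond the atomic limit.
arXiv:2308.11243, 2023.

\bibitem{fishman}
S.~Fishman, Y.~Krivolapov, and A.~Soffer.
The nonlinear Schr\"odinger equation with a random potential: results and puzzles.
\emph{Nonlinearity} 25:R53--R72, 2012.

\bibitem{flach}
S.~Flach, D.~O. Krimer, and Ch.~Skokos.
Universal spreading of wave packets in disordered nonlinear systems.
\emph{Phys. Rev. Lett.} 102:024101, 2009.

\bibitem{fsw}
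J.~Fr\"ohlich, T.~Spencer, and C.~E. Wayne.
Localization in disordered, nonlinear dynamical systems.
\emph{J. Stat. Phys.} 42:247--274, 1986.

\bibitem{giorgilli}
A.~Giorgilli.
Rigorous results on the power expansions for the integrals of a Hamiltonian system near an elliptic equilibrium point.
\emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 48:423--439, 1988.

\bibitem{huveneers}
F.~Huveneers.
Drastic fall-off of the thermal conductivity for disordered lattices in the limit of weak anharmonic interactions.
\emph{Nonlinearity} 26, 2013. arXiv:1203.3587.

\bibitem{pikovsky}
A.~S. Pikovsky and D.~L. Shepelyansky.
Destruction of Anderson localization by a weak nonlinearity.
\emph{Phys. Rev. Lett.} 100:094101, 2008.

\bibitem{wang_zhang}
W.-M. Wang and Z.~Zhang.
Long time Anderson localization for the nonlinear random Schr\"odinger equation.
\emph{J. Stat. Phys.} 134:953--968, 2009.

\end{thebibliography}

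\end{document}
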